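\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bW}{{\mathbb W}}
\newcommand{\Ran}{\operatorname{Ran}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pairs of Commuting Contractions]{A One-Variable Proof of the Ball--Sau
Model Theorem for Pairs of Commuting Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

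\begin{abstract}
Let $(T_1,T_2)$ be a pair of commuting Hilbert-space contractions whose product
$T$ is completely nonunitary. Ball and Sau enlarged the Sz.-Nagy--Foias
characteristic function $\Theta_T$ to a characteristic triple
$(\bG,\bW,\Theta_T)$. They proved that this triple yields a functional model for
the pair and is a complete unitary invariant, and they determined which triples
occur. We give a short proof of these results which uses dilation theory for a
single operator only. The operator $T\oplus T$ has a contractive square root with
off-diagonal entries $T_1$ and $T_2$, and both model operators are obtained by
compressing an isometric lift of this square root. No And\^o dilation is needed,
and neither $\bG$ nor $\bW$ has to be constructed in advance. The Ball--Sau
description of the joint invariant subspaces follows as well.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

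By the theorem of Sz.-Nagy \cite{sz-nagy}, {\em every contraction $T$ on a Hilbert
space lifts to an isometry $V$, and a minimal such lift is essentially unique}.
When $T$ is completely nonunitary (c.n.u.), Sz.-Nagy and Foias \cite{NF} realize
$V$ as a multiplication operator on a space built from the characteristic function
$\Theta_T$. This gives a functional model for $T$, and the uniqueness of $V$ makes
$\Theta_T$ a complete unitary invariant.

Two commuting contractions $T_1,T_2$ lift to two commuting isometries by And\^o's
theorem \cite{ando}, but uniqueness is lost. The work of Berger, Coburn and Lebow
\cite{BCL} on commuting isometries suggests a remedy, which is to model the product
$T=T_1T_2$ and then locate the factors in that model. When $T^{*n}\to0$ strongly,
Das, Sarkar and Sarkar \cite{DSS} obtained such a model and Sau \cite{Sau} found
the corresponding invariants. The general c.n.u.\ case is the main result of Ball
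and Sau \cite[Theorems 4.4, 4.10 and 4.14]{BS}. They attach to $(T_1,T_2)$ a
{\em characteristic triple} $(\bG,\bW,\Theta_T)$, where $\bG=(G_1,G_2)$ is a pair
of contractions and $\bW=(W_1,W_2)$ is a pair of commuting unitaries, and prove:
\begin{enumerate}
\item[(i)] {\em $(T_1,T_2)$ is unitarily equivalent to the compression of
$$(M_{G_1^*+zG_2}\oplus W_1,\ M_{G_2^*+zG_1}\oplus W_2)$$
to the Sz.-Nagy--Foias model space of $T$, which is jointly coinvariant;}
\item[(ii)] {\em two such pairs are unitarily equivalent exactly when their
characteristic triples coincide;}
\item[(iii)] {\em up to coincidence, the characteristic triples are exactly the
pure admissible triples.}
\end{enumerate}

The proof in \cite{BS} has several stages. A partial isometry between defect
spaces is extended to a unitary, giving an {\em And\^o tuple}, from which $\bG$ is
defined. The pair $\bW$ is built from the strong limit of $T^nT^{*n}$ by means of
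Douglas's factorization lemma and a unitary extension theorem for commuting
isometries. These data are assembled into an And\^o lift, which is moved from the
coordinates of Douglas \cite{Douglas} to those of Sz.-Nagy and Foias and compressed
to the minimal lift space of $T$. A uniqueness theorem from \cite{Sau} then leads
to (ii) and (iii). The monograph \cite{BSbook} develops this approach in full and
calls the compression a {\em pseudo-commuting contractive lift}. In the versions
for $d$-tuples \cite{BStuples} and for tetrablock contractions \cite{BStetra},
$\bG$ comes instead from the theory of fundamental operators
\cite{BPSR,Bhattacharyya}, but $\bG$ and $\bW$ are still produced separately
before the lift is assembled. See \cite{Ghosh} for an extension to pairs with a
twisted commutation relation.

Our purpose is to prove (i)--(iii) without these constructions. We start from the
observation that
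\begin{equation}\label{X}
X=\begin{bmatrix}0&T_1\\T_2&0\end{bmatrix}
\quad\text{is a contraction with}\quad
X^2=\begin{bmatrix}T&0\\0&T\end{bmatrix}.
\end{equation}
If $Y$ is an isometric lift of the single operator $X$, then $V\oplus V$ is a
direct summand of $Y^2$. We compress $Y$ to this summand and call the off-diagonal
entries $S_1$ and $S_2$. The identities $YY^2=Y^2Y$ and $Y=Y^*Y^2$ then say that
$S_1$ and $S_2$ commute with $V$, and that $S_1=S_2^*V$ and $S_2=S_1^*V$. These
relations make the lifts $S_1,S_2$ unique and force them to have the form in (i),
so $\bG$ and $\bW$ can be read off from them. The only results on dilations and
models that we quote are the classical ones for a single contraction.

\begin{remark}\label{R:credit}
The theorems in Sections \ref{S:lift}--\ref{S:invsub} are due to Ball and Sau
\cite{Sau,BS,BSbook}; our contribution is the proof based on lifting \eqref{X}.
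The idea of compressing a larger lift to the minimal lift space of $T$ is taken
from \cite{DSS,Sau,BS}. Lemma \ref{L:tau} is standard, and Lemma \ref{L:form} is
the familiar Wold-decomposition argument going back to \cite{BCL}; proofs of both
are included. Off-diagonal $2\times2$ matrices are an old device. In this subject
they appear in \cite{Bhattacharyya} and \cite[Section 2.2]{BStetra}, where the
relations $S_1=S_2^*V$ and $S_2=S_1^*V$ are given, and are combined into one matrix
identity in order to prove hyponormality. Here we use the matrix to produce
operators satisfying these relations.
\end{remark}

The plan is as follows. Section \ref{S:1D} records what we need about a single
contraction. Section \ref{S:lift} constructs the lifts $S_1,S_2$ and finds their
form. Section \ref{S:model} deduces (i), (ii) and (iii), as Theorems \ref{T:model},
\ref{T:invariant} and \ref{T:admissible}. Section \ref{S:invsub} recovers the
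description of joint invariant subspaces given in \cite{BS}.

Throughout, Hilbert spaces are complex and separable, operators are bounded, and
subspaces are closed. A formula containing the indices $i,j$ is asserted for both
$(i,j)=(1,2)$ and $(i,j)=(2,1)$.

\section{Models for the isometric lift of a contraction operator}\label{S:1D}

\subsection{The coordinate-free version}
An operator $S$ on $\cK\supset\cH$ is a {\em lift} of the operator $T$ on $\cH$ if
$S^*|_\cH=T^*$, or equivalently $P_\cH S=TP_\cH$. A product of lifts is a lift of
the product. An isometric lift $V$ is {\em minimal} if
$\cK=\bigvee_{n\ge0}V^n\cH$.

\begin{thm}[{\cite[Theorem I.4.1]{NF}}]\label{T:SzN}
Every contraction has a minimal isometric lift. If $V$ on $\cK$ and $V'$ on $\cK'$
are minimal isometric lifts of $T$ on $\cH$ and $T'$ on $\cH'$, then every unitary
$\phi\colon\cH\to\cH'$ with $\phi T=T'\phi$ extends to a unitary
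$\tau\colon\cK\to\cK'$ with $\tau V=V'\tau$.
\end{thm}

\subsection{The Sz.-Nagy--Foias functional model}
A {\em contractive analytic function} $(\cD,\cD_*,\Theta)$ is an analytic function
on the unit disk whose values are contractions from $\cD$ to $\cD_*$. It is
{\em purely contractive} if $\|\Theta(0)d\|<\|d\|$ for all $d\ne0$. Put
$\Delta_\Theta(\zeta)=(I-\Theta(\zeta)^*\Theta(\zeta))^{1/2}$ on the unit circle,
and set
$$
\cR_\Theta=\overline{\Delta_\Theta L^2(\cD)},\qquad
\cK_\Theta=H^2(\cD_*)\oplus\cR_\Theta,\qquad
V_\Theta=M_z\oplus M_\zeta .
$$
The map $J_\Theta f=\Theta f\oplus\Delta_\Theta f$ is an isometry of $H^2(\cD)$
into $\cK_\Theta$ with $V_\Theta J_\Theta=J_\Theta M_z$. Hence $V_\Theta$ is an
isometric lift of
$$
T_\Theta=P_{\cH_\Theta}V_\Theta|_{\cH_\Theta},\qquad\text{where}\quad
\cH_\Theta=\cK_\Theta\ominus\Ran J_\Theta .
$$

A {\em coincidence} of $(\cD,\cD_*,\Theta)$ with $(\cD',\cD_*',\Theta')$ is a pair
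of unitaries $u\colon\cD\to\cD'$ and $u_*\colon\cD_*\to\cD_*'$ with
$u_*\Theta(z)=\Theta'(z)u$ for all $z$. In this case
$u\Delta_\Theta=\Delta_{\Theta'}u$, so $\omega_u=(I_{L^2}\otimes u)|_{\cR_\Theta}$
maps $\cR_\Theta$ onto $\cR_{\Theta'}$, and the unitary
\begin{equation}\label{tau}
\tau=(I_{H^2}\otimes u_*)\oplus\omega_u\colon\cK_\Theta\to\cK_{\Theta'}
\end{equation}
satisfies
\begin{equation}\label{tauprop}
\tau V_\Theta=V_{\Theta'}\tau,\qquad \tau\cH_\Theta=\cH_{\Theta'}.
\end{equation}

For a contraction $T$ let $D_T=(I-T^*T)^{1/2}$ and $\cD_T=\overline{\Ran}\,D_T$.
Its {\em characteristic function} $(\cD_T,\cD_{T^*},\Theta_T)$ is
$$
\Theta_T(z)=\big(-T+zD_{T^*}(I-zT^*)^{-1}D_T\big)\big|_{\cD_T}.
$$

\begin{thm}[{\cite[Sections VI.1--VI.3]{NF}}]\label{T:NF}\leavevmode
\begin{enumerate}
\item Let $T$ be a c.n.u.\ contraction on $\cH$ and let $\Theta=\Theta_T$. Then
$\Theta$ is purely contractive and $V_\Theta$ is a minimal isometric lift of
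$T_\Theta$. The Sz.-Nagy--Foias construction gives a unitary
$\Pi\colon\cH\to\cH_\Theta$ with $\Pi T=T_\Theta\Pi$ and
\begin{equation}\label{Pi}
(I-V_\Theta V_\Theta^*)\Pi h=D_{T^*}h\oplus0\qquad(h\in\cH).
\end{equation}
\item If $\Theta$ is any purely contractive analytic function, then $T_\Theta$ is
c.n.u.\ and its characteristic function coincides with $\Theta$.
\end{enumerate}
\end{thm}

Here $I-V_\Theta V_\Theta^*$ is the projection onto the constant functions in the
first summand, and $\Pi$ is the map denoted $\Pi_{NF}$ in \cite{BS}. The two parts
of the theorem, together with \eqref{tauprop}, show that {\em $V_\Theta$ is a
minimal isometric lift of $T_\Theta$ for every purely contractive $\Theta$}.

\begin{lemma}\label{L:tau}
Every unitary $\tau\colon\cK_\Theta\to\cK_{\Theta'}$ satisfying \eqref{tauprop} has
the form \eqref{tau} for some coincidence $(u,u_*)$ of $\Theta$ with $\Theta'$.
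\end{lemma}

\begin{proof}
A unitary between vector-valued Hardy spaces which intertwines the shifts maps
$\ker M_z^*$ onto $\ker M_z^*$, and so is multiplication by a unitary constant.
Since $\cR_\Theta=\bigcap_nV_\Theta^n\cK_\Theta$, we have
$\tau\cR_\Theta=\cR_{\Theta'}$. Hence $\tau=(I\otimes u_*)\oplus\omega$ with $u_*$
and $\omega$ unitary. Since $\tau$ maps $\Ran J_\Theta$ onto $\Ran J_{\Theta'}$,
the operator $J_{\Theta'}^*\tau J_\Theta$ is also a unitary intertwining the
shifts, say $I\otimes u$. Thus
$$
u_*\Theta f\oplus\omega\Delta_\Theta f=\Theta'uf\oplus\Delta_{\Theta'}uf
\qquad(f\in H^2(\cD)).
$$
The first components show that $(u,u_*)$ is a coincidence, and the second that
$\omega=\omega_u$ on $\Delta_\Theta H^2(\cD)$. Both $\omega$ and $\omega_u$
intertwine the unitaries $M_\zeta$, so they agree on the dense set
$\bigcup_n\zeta^{-n}\Delta_\Theta H^2(\cD)$.
\end{proof}

\section{Pseudo-commuting lifts: a coordinate-free construction}\label{S:lift}

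Adapting the terminology of \cite{BSbook}, we say that $(S_1,S_2,V)$ is
{\em pseudo-commuting} if $V$ is an isometry and
\begin{equation}\label{pc}
S_iV=VS_i,\qquad S_i=S_j^*V.
\end{equation}
The operators $S_1$ and $S_2$ need not commute with each other.

\subsection{Existence and uniqueness}
The next theorem is the main step.

\begin{thm}\label{T:lift}
Let $T_1,T_2$ be commuting contractions on $\cH$, and let $V$ on $\cK$ be a minimal
isometric lift of $T=T_1T_2$. Then there is exactly one pair of lifts $S_1,S_2$ of
$T_1,T_2$ to $\cK$ such that $(S_1,S_2,V)$ is pseudo-commuting. Both $S_1$ and
$S_2$ are contractions.
\end{thm}

\begin{proof}
{\em Existence.} Let $Y$ be an isometric lift of the contraction $X$ in \eqref{X},
and put
$$
\cY_0=\bigvee_{n\ge0}Y^{2n}(\cH\oplus\cH).
$$
The operator $Y^{*2}$ maps $\cH\oplus\cH$ into itself, and maps
$Y^{2n}(\cH\oplus\cH)$ onto $Y^{2n-2}(\cH\oplus\cH)$ for $n\ge1$. Hence $\cY_0$
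reduces $Y^2$. Both $Y^2|_{\cY_0}$ and $V\oplus V$ are minimal isometric lifts of
$X^2=T\oplus T$, so by Theorem \ref{T:SzN} we may assume that
$\cY_0=\cK\oplus\cK$ and $Y^2|_{\cY_0}=V\oplus V$. Define contractions $S_1,S_2$ on
$\cK$ by
$$
S:=P_{\cY_0}Y|_{\cY_0}=\begin{bmatrix}*&S_1\\S_2&*\end{bmatrix}.
$$
Since $\cY_0$ reduces $Y^2$ and contains $\cH\oplus\cH$, the identities
$YY^2=Y^2Y$, $Y=Y^*Y^2$ and $Y^*|_{\cH\oplus\cH}=X^*$ compress to
$$
S(V\oplus V)=(V\oplus V)S,\qquad S=S^*(V\oplus V),\qquad
S^*|_{\cH\oplus\cH}=X^*.
$$
The off-diagonal entries of these three equations are \eqref{pc} and
$S_i^*|_\cH=T_i^*$.

\smallskip
{\em Uniqueness.} Let $S_1,S_2$ be any lifts satisfying \eqref{pc}, and let
$h,k\in\cH$. For $n\ge m\ge0$,
$$
\langle S_iV^nh,V^mk\rangle=\langle S_iV^{n-m}h,k\rangle
=\langle T_iT^{n-m}h,k\rangle .
$$
For $0\le n<m$, the relation $S_i=S_j^*V$ and the case just treated give
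$$
\langle S_iV^nh,V^mk\rangle=\langle V^{n+1}h,S_jV^mk\rangle
=\langle h,T_jT^{m-n-1}k\rangle .
$$
As $V$ is minimal, these numbers determine $S_i$.
\end{proof}

\subsection{The function-theoretic form}
We next solve \eqref{pc} when $V$ is written in its Wold decomposition.

\begin{lemma}\label{L:form}
Let $V=M_z\oplus W$ on $\cK=H^2(\cE)\oplus\cR$, with $W$ unitary. Then
$(S_1,S_2,V)$ is pseudo-commuting if and only if
\begin{equation}\label{form}
S_i=M_{G_i^*+zG_j}\oplus W_i
\end{equation}
for some operators $G_1,G_2$ on $\cE$ and $W_1,W_2$ on $\cR$ with $W_iW=WW_i$ and
$W_i=W_j^*W$. In this case $\|G_i\|\le\|S_i\|$. If moreover $W_1W_2=W_2W_1=W$, then
$W_1$ and $W_2$ are unitary.
\end{lemma}

\begin{proof}
Assume \eqref{pc}. The subspace $\cR=\bigcap_nV^n\cK$ is invariant for $S_1$, $S_2$
and $V^*$, and hence for $S_i^*=V^*S_j$. So $S_i$ is block diagonal, and its lower
block $W_i$ satisfies the stated relations. The upper block commutes with $M_z$, so
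it is multiplication by a bounded analytic function $\varphi_i$. For a constant
$e\in\cE$ the relation $S_i=S_j^*V$ gives
$$
\varphi_ie=M_{\varphi_j}^*(ze)=\varphi_j'(0)^*e+z\,\varphi_j(0)^*e .
$$
Thus $\varphi_i(z)=\varphi_i(0)+z\varphi_j(0)^*$. This is \eqref{form} with
$G_i=\varphi_i(0)^*$, and $\|G_i\|\le\|S_i\|$. The converse follows from
$M_{G_j^*+zG_i}^*M_z=M_{G_i^*+zG_j}$. Finally, if $W_1W_2=W_2W_1=W$, then
$W_j^*=W_iW^*=W^*W_i$ is a two-sided inverse of $W_j$.
\end{proof}

\section{Characteristic triples, admissible triples and the functional model}
\label{S:model}

\subsection{Characteristic triples and functional models}
We first restate the definitions of \cite[Section 4]{BS} in our notation.

\begin{definition}\label{D:triple}
A {\em triple} $\Xi=((G_1,G_2),(W_1,W_2),\Theta)$ consists of a contractive
analytic function $(\cD,\cD_*,\Theta)$, contractions $G_1,G_2$ on $\cD_*$, and
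unitaries $W_1,W_2$ on $\cR_\Theta$ with $W_1W_2=W_2W_1=M_\zeta$. It is {\em pure}
if $\Theta$ is purely contractive. Put
$$
S_i^\Xi=M_{G_i^*+zG_j}\oplus W_i\ \text{ on }\cK_\Theta,\qquad
T_i^\Xi=P_{\cH_\Theta}S_i^\Xi|_{\cH_\Theta}.
$$
The triple is {\em admissible} if $S_1^\Xi$ and $S_2^\Xi$ are contractions which
leave $\Ran J_\Theta$ invariant, and $(S_i^\Xi)^*(S_j^\Xi)^*=V_\Theta^*$ on
$\cH_\Theta$. The pair $(T_1^\Xi,T_2^\Xi)$ is then called its {\em functional
model}.
\end{definition}

In other words, $\Xi$ is admissible when each $S_i^\Xi$ is a contractive lift of
$T_i^\Xi$ and $T_1^\Xi T_2^\Xi=T_2^\Xi T_1^\Xi=T_\Theta$. By Lemma \ref{L:form},
$(S_1^\Xi,S_2^\Xi,V_\Theta)$ is pseudo-commuting for every triple $\Xi$.

\begin{thm}\label{T:model}
Let $T_1,T_2$ be commuting contractions on $\cH$ with c.n.u.\ product $T$. Let
$\Theta=\Theta_T$, and let $\Pi$ be as in Theorem \ref{T:NF}. Then there is exactly
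one triple $\Xi=((G_1,G_2),(W_1,W_2),\Theta)$ with
\begin{equation}\label{intertwine}
(S_i^\Xi)^*\Pi=\Pi T_i^*.
\end{equation}
It is pure and admissible, and $\Pi$ is a unitary equivalence of $(T_1,T_2,T)$ with
$(T_1^\Xi,T_2^\Xi,T_\Theta)$. Moreover, $G_i$ is the only operator on $\cD_{T^*}$
with
\begin{equation}\label{G}
T_i^*-T_jT^*=D_{T^*}G_iD_{T^*},
\end{equation}
and $W_i$ is the only operator on $\cR_\Theta$ with
\begin{equation}\label{W}
W_iM_\zeta=M_\zeta W_i,\qquad W_i^*P_{\cR_\Theta}\Pi=P_{\cR_\Theta}\Pi T_i^*.
\end{equation}
\end{thm}

\begin{proof}
Identify $\cH$ with $\cH_\Theta$ by means of $\Pi$, and write $V=V_\Theta$ and
$P=P_{\cR_\Theta}$. The contractive lifts $S_1,S_2$ of Theorem \ref{T:lift} have
the form \eqref{form}, with $G_1,G_2$ contractions and with $W_1,W_2$ commuting
with $M_\zeta$. Applying $P$ to $S_i^*h=T_i^*h$ gives \eqref{W}, and hence
$$
W_i^*W_j^*Ph=PT^*h=M_\zeta^*Ph\qquad(h\in\cH).
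$$
Since $V$ is minimal, the vectors $M_\zeta^nPh=PV^nh$ span a dense subset of
$\cR_\Theta$. An operator commuting with $M_\zeta$ is therefore determined by its
values on $P\cH$. This applies to $W_i^*$ and to $W_i^*W_j^*$, because $M_\zeta$ is
unitary. So \eqref{W} determines $W_i$, and $W_jW_i=M_\zeta$. By Lemma
\ref{L:form}, $W_1$ and $W_2$ are unitary.

We now have a pure triple $\Xi$ with $S_i^\Xi=S_i$ and $T_i^\Xi=T_i$. It satisfies
\eqref{intertwine} and is admissible, since $S_i$ is a contractive lift of $T_i$.
Its uniqueness follows from the uniqueness in Theorem \ref{T:lift}.

Finally, $S_i^*-S_jV^*=S_i^*(I-VV^*)$ by \eqref{pc}, and $S_i^*$ acts as $G_i$ on
the constant functions in $H^2(\cD_{T^*})$. Using \eqref{Pi}, we obtain for
$h,k\in\cH$
$$
\langle(T_i^*-T_jT^*)h,k\rangle=\langle S_i^*(I-VV^*)h,k\rangle
=\langle G_iD_{T^*}h,D_{T^*}k\rangle .
$$
This is \eqref{G}. It determines $G_i$ because $\Ran D_{T^*}$ is dense in
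$\cD_{T^*}$.
\end{proof}

\begin{definition}
The triple in Theorem \ref{T:model} is the {\em characteristic triple} of
$(T_1,T_2)$.
\end{definition}

\begin{remark}\label{R:same}
This is the same triple as the one defined in \cite{BS}. After the identifications
of defect spaces made there, the first component in \cite{BS} is
$(G_{\sharp1},G_{\sharp2})=(\Lambda^*P^\perp U\Lambda,\ \Lambda^*U^*P\Lambda)$.
Here $P$ is the projection onto the first summand, and the isometry $\Lambda$ and
the unitary $U$ satisfy
$$
\Lambda D_{T^*}h=D_{T_1^*}T_2^*h\oplus D_{T_2^*}h,\qquad
U\Lambda D_{T^*}h=D_{T_1^*}h\oplus D_{T_2^*}T_1^*h .
$$
Hence $D_{T^*}G_{\sharp i}D_{T^*}=D_{T_j^*}^2T_i^*=T_i^*-T_jT^*$, and
$G_{\sharp i}=G_i$ by \eqref{G}. The second component consists of the operators
$W_{\sharp i}=wW_{\partial i}w^*$. By definition, the $W_{\partial i}$ are
commuting unitaries with $W_{\partial i}^*Q=QT_i^*$, where
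$Q=(\lim T^nT^{*n})^{1/2}$, and $w$ is a unitary which carries their product to
$M_\zeta$ and satisfies $wQ=P_{\cR_\Theta}\Pi$. So $W_{\sharp i}$ satisfies
\eqref{W}, and $W_{\sharp i}=W_i$. None of these auxiliary objects enters our
proofs.
\end{remark}

\subsection{The characteristic triple is a complete unitary invariant}

\begin{definition}
Two triples $\Xi$ and $\Xi'$ {\em coincide} if there is a coincidence $(u,u_*)$ of
$\Theta$ with $\Theta'$ such that $G_i'=u_*G_iu_*^*$ and
$W_i'=\omega_uW_i\omega_u^*$.
\end{definition}

With $\tau$ as in \eqref{tau}, these conditions say precisely that
\begin{equation}\label{coin}
S_i^{\Xi'}=\tau S_i^\Xi\tau^*.
\end{equation}

\begin{proposition}\label{P:coin}
Two pure admissible triples coincide if and only if their functional models are
unitarily equivalent.
\end{proposition}

\begin{proof}
If $\Xi$ and $\Xi'$ coincide, then $\tau|_{\cH_\Theta}$ is a unitary equivalence of
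the models, by \eqref{tauprop} and \eqref{coin}. Conversely, let
$\phi\colon\cH_\Theta\to\cH_{\Theta'}$ be a unitary with
$\phi T_i^\Xi=T_i^{\Xi'}\phi$. Then $\phi T_\Theta=T_{\Theta'}\phi$. The lifts
$V_\Theta$ and $V_{\Theta'}$ are minimal, so by Theorem \ref{T:SzN} $\phi$ extends
to a unitary $\tau$ satisfying \eqref{tauprop}. By Lemma \ref{L:tau}, $\tau$ has
the form \eqref{tau}. Now $\tau S_i^\Xi\tau^*$ is a lift of $T_i^{\Xi'}$, and
$(\tau S_1^\Xi\tau^*,\tau S_2^\Xi\tau^*,V_{\Theta'})$ is pseudo-commuting. The
uniqueness in Theorem \ref{T:lift} gives \eqref{coin}.
\end{proof}

\begin{thm}\label{T:invariant}
Two pairs of commuting contractions with c.n.u.\ products are unitarily equivalent
if and only if their characteristic triples coincide.
\end{thm}

\begin{proof}
By Theorem \ref{T:model}, each pair is unitarily equivalent to the functional model
of its characteristic triple, which is pure and admissible. Apply Proposition
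\ref{P:coin}.
\end{proof}

\subsection{Admissible triples}

\begin{thm}\label{T:admissible}
A pure triple is admissible if and only if it coincides with the characteristic
triple of some pair of commuting contractions with c.n.u.\ product. The pair may
then be taken to be the functional model of the triple.
\end{thm}

\begin{proof}
Characteristic triples are admissible, and coincidence preserves admissibility by
\eqref{tauprop} and \eqref{coin}. Conversely, let $\Xi$ be pure and admissible. Its
functional model is a pair of commuting contractions with product $T_\Theta$, which
is c.n.u.\ by Theorem \ref{T:NF}. Let $\Xi'$ be the characteristic triple of this
pair. By Theorem \ref{T:model} the models of $\Xi$ and $\Xi'$ are unitarily
equivalent, so $\Xi$ and $\Xi'$ coincide by Proposition \ref{P:coin}.
\end{proof}

This completes the proof of statements (i)--(iii) of the Introduction.

\begin{remark}\label{R:pure}
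Let $\Xi$ be admissible but not necessarily pure. By \cite[Proposition V.2.1]{NF},
$\Theta$ is the direct sum of a purely contractive function
$(\cD^0,\cD_*^0,\Theta^0)$ and a unitary constant. Then
$\cR_{\Theta^0}=\cR_\Theta$, $\cH_{\Theta^0}=\cH_\Theta$ and
$T_{\Theta^0}=T_\Theta$. Replacing $\Theta$ by $\Theta^0$ and $G_i$ by
$P_{\cD_*^0}G_i|_{\cD_*^0}$ gives a pure triple $\Xi^0$, the {\em pure part} of
$\Xi$. The operator $S_i^{\Xi^0}$ is the compression of $S_i^\Xi$ to
$\cK_{\Theta^0}\supset\cH_\Theta$, so it is again a contractive lift of $T_i^\Xi$.
Thus $\Xi^0$ is admissible and has the same functional model as $\Xi$.
\end{remark}

\section{Joint invariant subspaces for pairs of commuting contractions}
\label{S:invsub}

Let $\Theta=\Theta''\Theta'$, where $(\cD,\cF,\Theta')$ and $(\cF,\cD_*,\Theta'')$
are contractive analytic functions. The factorization is {\em regular} if the
isometry $Z\colon\cR_\Theta\to\cR_{\Theta''}\oplus\cR_{\Theta'}$ determined by
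$$
Z\Delta_\Theta v=\Delta_{\Theta''}\Theta'v\oplus\Delta_{\Theta'}v
\qquad(v\in L^2(\cD))
$$
is onto. In this case
$$
\cI(f\oplus g)=\Theta''f\oplus Z^{-1}(\Delta_{\Theta''}f\oplus g)
$$
defines an isometry $\cI\colon\cK_{\Theta'}\to\cK_\Theta$, and the definitions give
\begin{equation}\label{I}
\cI V_{\Theta'}=V_\Theta\cI,\qquad \cI J_{\Theta'}=J_\Theta,\qquad
\cI\cR_{\Theta'}\subset\cR_\Theta .
\end{equation}
The result of Sz.-Nagy and Foias for a single operator reads as follows.

\begin{thm}[{\cite[Theorem VII.1.1]{NF}}]\label{T:NFinv}
Let $\Theta$ be purely contractive. A subspace $\cH'$ of $\cH_\Theta$ is invariant
for $T_\Theta$ if and only if, for some regular factorization
$\Theta=\Theta''\Theta'$,
\begin{equation}\label{H'}
\begin{aligned}
\cH'&=\Ran\cI\ominus\Ran J_\Theta,\\
\cH_\Theta\ominus\cH'&=\big(H^2(\cD_*)\oplus Z^{-1}(\cR_{\Theta''}\oplus\{0\})\big)
\ominus\cI\big(H^2(\cF)\oplus\{0\}\big).
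\end{aligned}
\end{equation}
\end{thm}

Its extension to pairs \cite[Theorems 5.2 and 5.3]{BS} is one more application of
Lemma \ref{L:form}.

\begin{thm}\label{T:inv}
Let $\Xi=(\bG,\bW,\Theta)$ be a pure admissible triple. A subspace $\cH'$ of
$\cH_\Theta$ is invariant for both $T_1^\Xi$ and $T_2^\Xi$ if and only if there are
a regular factorization $\Theta=\Theta''\Theta'$ and a triple
$\Xi'=(\bG',\bW',\Theta')$ such that \eqref{H'} holds and
\begin{equation}\label{extra}
S_i^\Xi\,\cI=\cI\,S_i^{\Xi'}.
\end{equation}
In this case $\Xi'$ is admissible, and its pure part coincides with the
characteristic triple of $(T_1^\Xi|_{\cH'},T_2^\Xi|_{\cH'})$.
\end{thm}

\begin{proof}
Write $S_i=S_i^\Xi$, $T_i=T_i^\Xi$ and $\cM=\cH'\oplus\Ran J_\Theta$. Since
$P_{\cH_\Theta}S_i=T_iP_{\cH_\Theta}$, the subspace $\cH'$ is invariant for $T_i$
exactly when $\cM$ is invariant for $S_i$, and then $S_i|_\cM$ is a lift of
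$T_i|_{\cH'}$. The same holds for $V_\Theta$ and $T_\Theta$. When \eqref{H'} holds
we have $\cM=\Ran\cI$, so the stated conditions are sufficient.

Conversely, let $\cH'$ be jointly invariant. Then it is invariant for
$T_\Theta=T_1T_2$, and Theorem \ref{T:NFinv} supplies a regular factorization
satisfying \eqref{H'}. As $\Ran\cI$ is invariant for $S_i$, the contractions
$S_i'=\cI^*S_i\cI$ satisfy $S_i\cI=\cI S_i'$. By \eqref{I} they commute with
$V_{\Theta'}$, and
$$
(S_j')^*V_{\Theta'}=\cI^*S_j^*V_\Theta\cI=S_i'.
$$
Lemma \ref{L:form} gives $S_i'=M_{(G_i')^*+zG_j'}\oplus W_i'$ with $G_1',G_2'$
contractions. For $g\in\cR_{\Theta'}$ we have, again by \eqref{I},
$$
\cI W_i'W_j'g=W_iW_j\cI g=M_\zeta\cI g=\cI M_\zeta g .
$$
Hence $W_i'W_j'=M_\zeta$, and $W_1',W_2'$ are unitary by the same lemma. This gives
a triple $\Xi'$ satisfying \eqref{extra}.

For the last assertion, note that $\cI$ is a unitary from $\cK_{\Theta'}$ onto
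$\cM$. By \eqref{I} and \eqref{extra} it takes $\cH_{\Theta'}$ onto $\cH'$ and
carries $(S_1^{\Xi'},S_2^{\Xi'},V_{\Theta'})$ to $(S_1,S_2,V_\Theta)|_\cM$, which
is a contractive lift of $(T_1,T_2,T_\Theta)|_{\cH'}$. So $\Xi'$ is admissible, and
its functional model is unitarily equivalent to $(T_1,T_2)|_{\cH'}$. The conclusion
now follows from Remark \ref{R:pure} and Theorems \ref{T:invariant} and
\ref{T:admissible}.
\end{proof}

\end{document}
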